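# Quantum freezing transition and the dipolar tail

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomly diluted Ising magnets with dipolar interactions are studied in a transverse magnetic field. The field induces random longitudinal fields, which are believed to turn the quantum spin glass transition into a crossover. Here we show that a sharp transition exists nevertheless. In the presence of the random fields the $1/r^3$ tail of the interaction is marginal. At zero temperature and below a critical field, it removes tunneling completely from a finite part of the magnetic response. This part is carried by sparse clusters of infinite size, and there is no spin glass order. We derive the renormalization group flow, which at large spin is controlled and needs no droplet hypothesis. We prove that the flow has both phases, with explicit bounds on the critical field. The transition appears in the dynamic response and not in the static one, in qualitative agreement with experiments on $\mathrm{LiHo}_x\mathrm{Y}_{1-x}\mathrm{F}_4$.

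---

Whether a quantum phase transition (QPT) survives in a real material often depends on terms that its minimal model leaves out. For Ising magnets the minimal model is the transverse field Ising model (TFIM),

$$
H=-\frac12\sum_{i\ne j}J_{ij}\tau_i^z\tau_j^z-\Delta\sum_i\tau_i^x . \tag{1}
$$

With random $J_{ij}$ it has a QPT between a spin glass (SG) and a paramagnet (PM). Its standard realization is a diluted dipolar magnet with a strong easy axis, placed in a transverse field $H_t$.

The best studied example is $\mathrm{LiHo}_x\mathrm{Y}_{1-x}\mathrm{F}_4$ with $x=0.167$ [1,2]. Two opposite trends appear as its glass boundary is followed to low temperature $T$. The singularity of the nonlinear susceptibility fades, while the onset of glassy dissipation becomes sharper [2]. Schechter and Laflorencie [3] explained the first trend. They showed that $H_t$ and the off-diagonal dipolar terms together generate random longitudinal fields. Within the droplet picture [4] these break the SG into domains of size

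$$
\xi\approx(\Omega_0/\mu_BH_t)^{1/(3/2-\theta)}, \tag{2}
$$

where $\Omega_0$ is the crystal field gap and $\theta\approx0.2$ is the stiffness exponent. They concluded that only a crossover to the PM remains. Later work obtained the random fields beyond lowest order [5,6] and included their broad distribution [7], without changing this picture. The argument treats the dipolar interaction as short ranged, which is justified at the zero field fixed point [8].

In this letter we keep the long range tail, and find that it changes the $T=0$ phase diagram. The order parameter is

$$
\delta\chi=\chi_T-\lim_{\omega\to0}\chi(i\omega). \tag{3}
$$

Here $\chi_T$ is the thermodynamic longitudinal susceptibility and $\chi(i\omega)$ is the Kubo susceptibility, both at $T=0$ and in infinite volume. A collection of finite domains has $\delta\chi=0$, since each domain tunnels at some nonzero rate. We show that for dipoles $\delta\chi$ depends on one parameter, $\lambda=g\ln(V/\Delta)$. Here $V$ is the typical Ising coupling, and $g$ is, up to a constant, its ratio to the typical random field. Our main result is

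$$
\delta\chi=0\quad\text{for }\lambda<e^{-2},\qquad
\delta\chi\ge\Big(1-\frac{\pi^2}{\lambda}\Big)\chi_T\quad\text{for }\lambda>\pi^2 . \tag{4}
$$

The PM therefore ends at a QPT, and we call the phase with $\delta\chi>0$ frozen. In the same regime we recover the absence of SG order found in Ref. [3], now with the tail included and without the droplet picture.

Our method builds on earlier work on dipoles. The marginality of $1/r^3$ underlies the dipole gap [9] and Levitov's renormalization group (RG) [10]. That interactions suppress tunneling was argued in Ref. [11]. Closest to us are Burin and Kagan [12]. They merged tunneling dipoles into many-center excitations, and argued for a universal, logarithmically small density of tunneling states in glasses. We use their cascade, ordered by energy as in the strong disorder RG [13,14]. To our knowledge the threshold, the frozen phase and the bounds (4) are new. The flow equation below is derived at leading order in $g$, and its consequences are then proved exactly. We do not claim a mathematical theorem about the microscopic Hamiltonian.

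***Theoretical considerations.—*** We start from the Hamiltonian of Ref. [3],

$$
\mathcal H=-D\sum_i(S_i^z)^2-\frac12\sum_{i\ne j}\sum_{\alpha\beta}V_{ij}^{\alpha\beta}S_i^\alpha S_j^\beta-\mu_BH_t\sum_iS_i^x , \tag{5}
$$

with $V^{\alpha\beta}=v(3\hat r_\alpha\hat r_\beta-\delta_{\alpha\beta})/r^3$ and $\hbar=k_B=1$. The spins have length $s$ and density $n$, and occupy a small random fraction of the lattice sites. The gap $\Omega_0=(2s-1)D$ is much larger than all dipolar energies. We do not assume that $H_t$ is small. We first take $s\gg1$, and return to general $s$ at the end.

Write $H_t=H_0\sin\phi$, with $\mu_BH_0=2Ds$. A single spin has two minima, $\mathbf S=s(\sin\phi,0,\pm\cos\phi)$. Projecting on them, as in Refs. [5,6], gives

$$
\mathcal H_{\rm eff}=-\frac12\sum_{i\ne j}J_{ij}\tau_i^z\tau_j^z-\sum_i\varepsilon_i\tau_i^z-\Delta\sum_i\tau_i^x , \tag{6}
$$

$$
J_{ij}=J_0\frac{3\hat r_z^2-1}{r_{ij}^3},\qquad
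\varepsilon_i=J_0\tan\phi\sum_{j}\frac{3\hat r_z\hat r_x}{r_{ij}^3},
$$

where $J_0=vs^2\cos^2\phi$. The omitted terms are small in the ratio of the dipolar energy to $\Omega_0$. We set $V=nJ_0$. The WKB tunneling exponent [15] gives

$$
\zeta_0\equiv\ln\frac V\Delta\simeq2s\,[\operatorname{artanh}(\cos\phi)-\cos\phi], \tag{7}
$$

up to terms logarithmic in $s$ and $\Omega_0/V$.

For dilute spins the bias $\varepsilon_i$ has a Lorentzian distribution [16]. Its characteristic function is $\exp\{-n\int d^3r\,[1-\cos q\varepsilon(\mathbf r)]\}=e^{-\gamma|q|}$, where $\varepsilon(\mathbf r)$ is the contribution of one spin and

$$
\gamma=\frac\pi6V\tan\phi\int d\Omega\,|3\hat r_z\hat r_x|=\frac{4\pi}{3}V\tan\phi . \tag{8}
$$

The density of spins per unit volume and unit bias at $\varepsilon=0$ is $p_0=n/\pi\gamma$.

For $\cot\phi\ll1$ most spins are pinned by their bias, and the soft ones are weakly coupled. Still, reversing one spin upsets about $p_0\int d^3r\,|J(\mathbf r)|$ others, and this integral diverges logarithmically. The couplings must therefore be treated scale by scale.

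A low lying excitation is the joint reversal of a cluster of $k$ spins. It is a two-level system with a bias $\varepsilon$, a tunneling amplitude $\tilde\Delta$ and a moment $m\ge0$, meaning that $\sum\tau_i^z=\pm m$ in its two states. We switch on the couplings between clusters in order of decreasing magnitude $E=Ve^{-t}$. Each cluster is labeled by $y=\ln(E/\tilde\Delta)$, which decreases at unit rate as $t$ grows.

Consider two clusters coupled by $|J|=E$,

$$
\mathcal H_{12}=-\varepsilon_1\tau_1^z-\varepsilon_2\tau_2^z-J\tau_1^z\tau_2^z-\tilde\Delta_1\tau_1^x-\tilde\Delta_2\tau_2^x . \tag{9}
$$

A cluster with $y<0$ has a splitting larger than this coupling and all later ones. It is only weakly polarized by them, and we call it inert. Clusters with $y>0$ are called active.

Let both clusters be active, and take $J>0$. Comparing the four classical energies gives the lines on which the ground state changes. Cluster 1 reverses alone at $\varepsilon_1=-J$ if $\varepsilon_2>J$, and at $\varepsilon_1=J$ if $\varepsilon_2<-J$. The same holds with the labels exchanged. The two reverse together on the segment $\varepsilon_1+\varepsilon_2=0$, $|\varepsilon_1|<J$.

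Thus each cluster loses an interval $2E$ of its partner's bias, and a merged cluster appears with the same weight $2E$. In second order its amplitude is $\tilde\Delta_1\tilde\Delta_2J/(J^2-\varepsilon_1^2)\sim\tilde\Delta_1\tilde\Delta_2/E$. For $J<0$ the two moments lock antiparallel. The merging rule is therefore

$$
k=k_1+k_2,\qquad m=|m_1\pm m_2|,\qquad y=y_1+y_2 . \tag{10}
$$

Two distant clusters have $J=m_1m_2J_0a/r^3$, with $a=3\hat r_z^2-1$. The relative positions at which $|J|$ lies between $Ee^{-dt}$ and $E$ fill the volume $m_1m_2J_0|a|\,d\Omega\,dt/3E$. Multiplying by $2E$ and integrating over angles gives the merging rate $\kappa m_1m_2$, with

$$
\kappa=\frac23J_0\int d\Omega\,|a|=\frac{32\pi}{9\sqrt3}J_0 . \tag{11}
$$

The scale $E$ has dropped out, so the tail is marginal. Since $\int a\,d\Omega=0$, the two signs in Eq. (10) have equal weights.

Let $p(k,m,y;t)$ be the density of clusters per unit volume and unit bias, at zero bias. For any function $f$ write $\langle f\rangle=\kappa\sum_{k,m}\int dy\,p\,f$, including the inert clusters. Collecting gains and losses, we obtain the flow

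$$
\frac{d\langle f\rangle}{dt}=\langle\partial_tf-\partial_yf\rangle
+\frac12\big\langle\!\big\langle m_1m_2\,(\bar f_{12}-f_1-f_2)\big\rangle\!\big\rangle . \tag{12}
$$

The double bracket runs over pairs of active clusters, and $\bar f_{12}$ is the value of $f$ on the merged cluster, averaged over the two signs. Initially $k=m=1$ and $y=\zeta_0$, with total weight

$$
g=\kappa p_0=\frac{8}{3\sqrt3\,\pi}\cot\phi . \tag{13}
$$

This number is independent of the concentration. If $t$ and $y$ are measured in units of $\zeta_0$, the only parameter left is $\lambda=g\zeta_0$. Equation (12) is a coagulation equation with drift and absorption, related to the depinning model of Derrida and Retaux [17].

Let us estimate what has been dropped. The boundary between active and inert clusters is blurred, and the merged amplitude has a prefactor. Both shift $t$ and $y$ by amounts of order one, whereas the flow changes on the scale $1/g$. A third cluster interferes with a merger with probability $O(g)$, and inert clusters screen $J_0$ by a relative amount $O(g)$. Mergers of comparable moments are separated by intervals $\delta t\gtrsim1/g$, so clusters are pointlike and uncorrelated at the distance of their next such merger. The static field of the added bonds shifts the $\varepsilon_i$ by much less than $\gamma$, and leaves their distribution unchanged. Couplings stronger than $V$ affect only a fraction $O(g)$ of the soft spins. The relative corrections to Eq. (12) are therefore of order $g$, up to logarithms.

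The flow has a sum rule. The average of $(m_1\pm m_2)^2$ is $m_1^2+m_2^2$, so $\langle m^2\rangle=g$ for all $t$. No weight escapes to infinite $m$ at finite $t$, because $f=m^4$ gives $d\langle m^4\rangle/dt\le3\langle m^3\rangle^2\le3g\langle m^4\rangle$.

We need this sum rule over an infinite range of $t$, so it matters that it goes beyond the pair approximation. The bonds in a distant shell of radius $R$ sum to zero, and their fluctuating field has variance $\propto R^{-3}$. Their effect on the thermodynamic susceptibility thus vanishes as a power of $R$. They move spectral weight to lower frequencies without changing its total.

A cluster contributes $4m^2\tilde\Delta^2/[\mathcal E(4\mathcal E^2+\omega^2)]$ to $\chi(i\omega)$, where $\mathcal E^2=\varepsilon^2+\tilde\Delta^2$. The integral over $\varepsilon$ is $2m^2$ for $\omega\ll\tilde\Delta$, and tends to zero for $\omega\gg\tilde\Delta$. Let $G(t)$ be the part of $\langle m^2\rangle$ carried by active clusters. It is nonincreasing, and per unit volume

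$$
\chi_T=\frac{2g}{\kappa},\qquad
\chi_T-\chi(i\omega)=\frac2\kappa\,G\Big(\ln\frac V\omega\Big). \tag{14}
$$

Hence $\delta\chi=2G(\infty)/\kappa$. Demagnetizing corrections transform both susceptibilities in the same way, and do not affect whether $\delta\chi$ vanishes.

We now show that only a bounded weight can ever become inert. As in the infrared bound proof of condensation [18], the sum rule then forces the rest to stay at zero frequency. The method is a test function estimate of a type used in coagulation theory [19]. Choose $w_0>0$, put $w=w_0+t$, and assign to each cluster the angle

$$
\alpha=\begin{cases}0,&y\le0,\\ \pi y/2w,&0<y<w,\\ \pi/2,&y\ge w .\end{cases}
$$

Define $F=\langle m^2\cos^2\alpha\rangle$ and $B=\langle m^2\sin\alpha\cos\alpha\rangle$. Inert clusters have $\alpha=0$, so $g-G\le F$.

Apply Eq. (12) to $f=m^2\cos^2\alpha$. For $0<y<w$,

$$
(\partial_t-\partial_y)\alpha=-\frac\pi2\Big(\frac1w+\frac y{w^2}\Big)\ge-\frac\pi w .
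$$

The drift term is therefore at most $2\pi B/w$. In a merger $\alpha_{12}=\min(\alpha_1+\alpha_2,\pi/2)$, so $0\le\cos\alpha_{12}\le\cos\alpha_1\cos\alpha_2$. It follows that

$$
\begin{aligned}
\bar f_{12}-f_1-f_2&\le-m_1^2\cos^2\alpha_1\sin^2\alpha_2-m_2^2\cos^2\alpha_2\sin^2\alpha_1\\
&\le-2m_1m_2\,\sin\alpha_1\cos\alpha_1\,\sin\alpha_2\cos\alpha_2 .
\end{aligned} \tag{15}
$$

The merging term is then at most $-B^2$, and

$$
\frac{dF}{dt}\le\frac{2\pi B}{w}-B^2\le\frac{\pi^2}{(w_0+t)^2}. \tag{16}
$$

The right side is integrable, so $F(t)\le F(0)+\pi^2/w_0$. Let $G_{w_0}$ be the part of the initial $\langle m^2\rangle$ with $y\ge w_0$. Since $F(0)\le g-G_{w_0}$, we find for any initial distribution

$$
G(\infty)\ge G_{w_0}-\frac{\pi^2}{w_0}. \tag{17}
$$

Taking $w_0=\zeta_0$ gives $G(\infty)\ge g-\pi^2/\zeta_0$, which is the second half of Eq. (4). Equivalently,

$$
\lim_{\omega\to0}\chi(i\omega)\le\frac{9\sqrt3\,\pi}{16\,J_0\ln(V/\Delta)} . \tag{18}
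$$

This ceiling is independent of the strength of the random fields, in line with the universality argued in Ref. [12]. Whatever part of $\chi_T$ exceeds it is frozen.

We turn to the opposite regime. Let $u_k(t)$ be the part of $\langle e^{y/\zeta_0}\rangle$ carried by active clusters of $k$ spins. Initially $u_1=eg$ and the other $u_k$ vanish. Dropping all losses in Eq. (12), and using $m\le k$, gives

$$
\frac{du_k}{dt}\le-\frac{u_k}{\zeta_0}+\frac12\sum_{i+j=k}ij\,u_iu_j . \tag{19}
$$

The numbers $c_k=k^{k-2}/k!$ obey Cayley's identity, $(k-1)c_k=\frac12\sum_{i+j=k}ij\,c_ic_j$. Induction on $k$ therefore yields

$$
u_k\le e^{-t/\zeta_0}\,c_k\,(eg)^k\big[\zeta_0(1-e^{-t/\zeta_0})\big]^{k-1}.
$$

Now $G\le\sum_kk^2u_k$ and $k^k/k!\le e^{k-1}$. For $\lambda<e^{-2}$ the sum converges, and

$$
G(t)\le\frac{eg}{1-e^2\lambda}\,e^{-t/\zeta_0}. \tag{20}
$$

Thus $\chi_T-\chi(i\omega)$ vanishes at least as fast as $\omega^{1/\zeta_0}$. This completes Eq. (4). The PM ends at a pure number $\lambda_c=\inf\{\lambda:G(\infty)>0\}$, with $e^{-2}\le\lambda_c\le\pi^2$.

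The frozen phase is not a collection of finite domains. By Eq. (10), the quantity $y+t$ is subadditive in mergers and constant between them. Hence $y+t\le k\zeta_0$, and every active cluster has $k>t/\zeta_0$. The weight $G(\infty)$ is thus carried by infinite clusters. Each of their spins is held in place by the partners that would have to reverse with it. This is a self-consistent form of the localization of a two-level system by its environment [20].

The frozen phase is not a SG either. Taking $f=k^2$ in Eq. (12) gives

$$
\frac{d\langle k^2\rangle}{dt}\le\langle mk\rangle^2\le g\langle k^2\rangle,
\qquad\text{so}\qquad\langle k^2\rangle\le ge^{gt}. \tag{21}
$$

Let $C_{ij}$ be the connected equal time correlation of $\tau^z$. A cluster fluctuates only if its bias is within $E\sim\max(T,\tilde\Delta)$ of zero. The clusters of scale $E$ therefore contribute to $\sum_j\overline{C_{ij}^2}$ an amount of order $(E/V)\langle k^2\rangle\le ge^{-(1-g)t}$. This is summable over scales, uniformly in $T$. There is no SG order at any temperature in this regime. At $T>0$ the flow stops at $E\approx T$, and the transition is rounded.

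We can now locate the critical field. Near $H_0$, Eq. (7) gives $\zeta_0\simeq\frac23s\cos^3\phi$, and $\cos^2\phi\simeq2(1-H_t/H_0)$. With Eq. (13),

$$
\lambda=\frac{64\,s}{9\sqrt3\,\pi}\Big(1-\frac{H_t}{H_0}\Big)^2,\qquad
1-\frac{H_c}{H_0}=\Big(\frac{9\sqrt3\,\pi\lambda_c}{64\,s}\Big)^{1/2}. \tag{22}
$$

Our bounds place $\sqrt s\,(1-H_c/H_0)$ between $0.32$ and $2.75$. At $H_c$ one has $g\sim s^{-1/4}$ and $\zeta_0\sim s^{1/4}$. The approximations above thus become exact as $s\to\infty$, provided $\ln(\Omega_0/V)\ll s^{1/4}$. The critical amplitude, $\Delta\sim Ve^{-\lambda_c/g}$, is exponentially below the value $\Delta\sim V$ of the TFIM.

Finally consider general $s$ and a weak field, where $\Delta\ll V$ and $\xi\gg1$. Here we adopt the droplet picture of Ref. [3], and start the flow from its domains. They have density $n/\xi^3$, moments $m\sim\xi^{3/2}$, and biases spread over $V\xi^\theta$. Their weight in $\langle m^2\rangle$ is then of order $\xi^{-\theta}$. Reversing a domain takes $\xi^3$ spin flips, so $y\gtrsim\xi^3$. Assuming that smaller droplets only screen $\kappa$ and supply further partners, Eq. (17) gives

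$$
G(\infty)\ge c\,\xi^{-\theta}-c'\xi^{-3}>0 , \tag{23}
$$

with constants $c,c'>0$. The domains of Eq. (2) are therefore an intermediate stage. The tail binds them into infinite clusters that do not tunnel. At very large fields the spins are polarized and gapped, so $\delta\chi=0$. Within the droplet picture a QPT must then occur for every $s$.

***Experimental consequences.—*** By Eq. (14), $\chi_T=2p_0$ is independent of $\lambda$. The same holds in a longitudinal field, which only changes $p_0$. To leading order in $g$, the static linear and nonlinear susceptibilities are therefore smooth through $H_c$. A fading cusp in the nonlinear susceptibility is evidence against SG order, as argued in Ref. [3], but it does not exclude a QPT.

The transition shows up in the dynamics, through $\delta\chi$ and the dissipation $\chi''(\omega)\simeq\pi|G'(t)|/\kappa$ at $t=\ln(V/\omega)$. It becomes sharp only as $T\to0$. Both trends reported in Ref. [2] then have a common explanation. The agreement is qualitative, since in $\mathrm{LiHo}_x\mathrm{Y}_{1-x}\mathrm{F}_4$ the parameter $g$ is not small, and the hyperfine interaction strongly reduces $\Delta$ [21].

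Two measurements would test this picture. First, the difference between the equilibrium and the low frequency susceptibilities should extrapolate at $T=0$ to a nonzero value below $H_c$, and to zero above it. Second, the transition breaks no symmetry, so a longitudinal field should move it without rounding it. Such a field would destroy an Ising symmetry breaking transition, and a crossover would not sharpen on cooling.

Several questions remain open. We have bounded $\lambda_c$ but not computed it, and we have not shown that the threshold is unique. The scale invariance of Eq. (12) suggests $G\propto1/t$ at $\lambda_c$, and so $\chi''\propto1/\ln^2(V/\omega)$, but we have not proved this. Intermediate fields, where $g\sim1$, lie outside both of our expansions.

The mechanism needs only a smooth distribution of biases, weak tunneling, and a $1/r^3$ coupling with zero angular mean. It should therefore also apply to electric and elastic dipoles, whose random fields are intrinsic [7].
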